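\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\sH{{\mathcal H}}
\newcommand\sK{{\mathcal K}}
\newcommand\sP{{\mathcal P}}
\newcommand\eps{\varepsilon}
\newcommand\ddb{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{A numerical criterion for starting the path\\ of twisted cscK metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Calabi's program \cite{Ca} asks for a canonical metric in each K\"ahler class, the basic case being a constant scalar curvature K\"ahler (cscK) metric. Let $(M,\omega)$ be a closed connected K\"ahler manifold of dimension $n$, and let $\chi$ be a closed positive $(1,1)$-form. In \cite{C3}, X. X. Chen proposed to reach a cscK metric in $[\omega]$ along the path
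\begin{align}\label{path}
t(R_\varphi-\underline R)-(1-t)(\tr_\varphi\chi-\underline\chi)=0,\qquad 0\le t\le 1.
\end{align}
Here $R_\varphi$ is the scalar curvature of $\omega_\varphi=\omega+\ddb\varphi>0$, and $\underline R$ and $\underline\chi=n[\chi][\omega]^{n-1}/[\omega]^n$ are the averages of $R_\varphi$ and $\tr_\varphi\chi$. The solutions are called twisted cscK metrics; they had appeared earlier in the work of Fine \cite{Fi} and Stoppa \cite{St}. Chen proved openness for $0<t<1$. Later, Chen and Cheng \cite{CC} proved that \eqref{path} is solvable whenever the corresponding twisted K-energy is coercive.

The first question about this path is whether it starts. At $t=0$ it drops to second order and becomes the J-equation $\tr_\varphi\chi=\underline\chi$ of Donaldson \cite{Do} and Chen \cite{C2}. Zeng \cite{Z} solved \eqref{path} for small $t>0$ when $\chi=\omega$. Independently, Hashimoto \cite{H} solved it for small $t>0$ whenever the J-equation has a smooth solution. Lejmi and Sz\'ekelyhidi \cite{LS} conjectured, and G. Chen \cite{GC}, Datar--Pingali \cite{DaP} and Song \cite{So} proved, that such a solution exists exactly when all the inequalities
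\begin{align}\label{nef}
\int_Z\big(\underline\chi\,\omega^p-p\,\chi\wedge\omega^{p-1}\big)\ge0,\qquad Z\subset M\ \text{an irreducible subvariety},\quad 0<p=\dim Z<n,
\end{align}
are strict. Some semipositive forms $\chi$ were treated by T\^o \cite{To}, again under a strict positivity condition.

The pair $([\omega],[\chi])$ is called \emph{J-nef} if \eqref{nef} holds with equality allowed. The J-equation in this boundary case has been understood recently. Murakami \cite{Mu} constructed a unique weak solution, and Fang--Ma \cite{FM} showed that it is smooth precisely off the subvarieties where equality holds; see also Liu \cite{L}. These results concern $t=0$ only.

In this paper we determine exactly when the path starts, and we allow $\chi$ to degenerate. It turns out that smooth twisted cscK metrics exist in the boundary case too, although the equation at $t=0$ has no smooth solution. Our main theorem is the following.

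\begin{thm}\label{thm:main}
Let $(M,\omega)$ be a closed connected K\"ahler manifold, and let $\chi\ge0$ be a smooth closed $(1,1)$-form with $\int_M\chi^n>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every sufficiently small $t>0$, exactly one smooth K\"ahler metric $\omega_{\varphi_t}$ solves \eqref{path}.
\item[(b)] Equation \eqref{path} has a smooth solution for each term of some sequence $t_j\to0^+$.
\item[(c)] The pair $([\omega],[\chi])$ is J-nef.
\end{enumerate}
In this case the set of $t\in(0,1)$ at which \eqref{path} is solvable is an interval $(0,T)$, and $T$ depends only on $[\omega]$ and $[\chi]$.
\end{thm}

The hypothesis $\int_M\chi^n>0$ cannot be dropped; see the end of Section \ref{sec4}. The proof also gives an explicit range of $t$. Let $\alpha>0$ be Tian's invariant of $[\omega]$ \cite{T1}, choose $b\ge0$ such that $[\Ric(\omega)]+b[\omega]$ is a K\"ahler class, and put
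\begin{align}\label{constants}
B=n(\underline R+nb)>0,\qquad \tau=\Big(\frac n{\underline\chi}\Big)^n\frac{[\chi]^n}{[\omega]^n}>0.
\end{align}
We will show that, for a J-nef pair, \eqref{path} is solvable as soon as
\begin{align}\label{explicit}
\frac{1-t}{t}>\frac{2nB}{\underline\chi}\,\max\Big\{1,\frac B\alpha\Big\}^{6(n+1)/\tau}.
\end{align}
We do not claim that this bound is sharp.

Next we characterize solvability on the whole open interval. Let $\sK$ be the K-energy and let $J_\omega=I-J$ be the difference of Aubin's functionals.

\begin{cor}\label{cor:whole}
Let $\chi$ be as in Theorem \ref{thm:main}. Then \eqref{path} is solvable for every $t\in(0,1)$ if and only if $([\omega],[\chi])$ is J-nef and $\sK+\delta J_\omega$ is bounded below for every $\delta>0$. In particular, if $[\omega]$ contains a cscK metric, then \eqref{path} is solvable for every $t\in(0,1)$ if and only if \eqref{nef} holds.
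\end{cor}

Chen and Cheng \cite{CC} obtained solvability on $(0,1)$ when $\sK$ is bounded below and the J-equation has a smooth solution.

Finally, we identify the point from which the path starts. For an $\omega$-plurisubharmonic ($\omega$-psh) function $u$, let $A_u$ denote the absolutely continuous part of the current $\omega_u$.

\begin{thm}\label{thm:limit}
Let $\chi$ be K\"ahler and $([\omega],[\chi])$ J-nef. Normalize $\sup_M\varphi_t=0$. As $t\to0^+$, we have $\varphi_t\to u$ in $L^1$ and $\omega_{\varphi_t}\to A_u$ in measure, where $u$ is the unique $\omega$-psh function with $\sup_Mu=0$ and
\begin{align}\label{weak}
\tr_{A_u}\chi=\underline\chi\quad\text{almost everywhere}.
\end{align}
The function $u$ has zero Lelong numbers and full Monge--Amp\`ere mass.
\end{thm}

The existence and uniqueness of $u$ are known from \cite{Mu,L}; the point of the theorem is the convergence.

Let us explain the difficulty. If equality occurs in \eqref{nef}, there is no smooth solution to perturb, so the method of \cite{Z,H} does not apply. The variational method asks for coercivity of $\sK+\lambda J_\chi$, where $\lambda=(1-t)/t$. Tian's invariant gives $\sK\ge(a-B)J_\omega-C$ for $a<\alpha$. When \eqref{nef} is strict, $J_\chi$ is coercive and a large $\lambda$ makes up the deficit; see \cite{SW,SD} for arguments of this kind. In the boundary case $J_\chi$ is not coercive, and a better bound for the entropy is needed.

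To get it, we replace Tian's invariant by the invariant $\alpha_\eps$ of the potentials satisfying $\tr_\varphi\chi\le\underline\chi+\eps$. Section \ref{sec2} collects the results we use and reduces the problem to an entropy inequality. In Section \ref{sec3} we show that halving $\eps$ multiplies $\alpha_\eps$ by a definite factor, so that $\alpha_\eps\to\infty$. In Section \ref{sec4} we show that $\alpha_\eps$ controls the entropy of \emph{every} potential, up to a multiple of $J_\chi$, and we deduce Theorem \ref{thm:main}. Section \ref{sec5} proves Theorem \ref{thm:limit}. Comparison with the solution of an auxiliary equation is a device familiar from the estimates of Chen--Cheng and of Guo--Phong--Tong \cite{GPT}, and Lemma \ref{lem:compare} is modeled on an envelope lemma of Darvas--Di Nezza--Lu \cite{DDL} for the Monge--Amp\`ere operator.

Throughout, $C$ is a constant which may change from line to line. It may depend on $\omega$, $\chi$ and the parameters fixed in the statement at hand, but never on the potential being estimated.

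\section{Preliminary}\label{sec2}

Write $V=\int_M\omega^n$, $c=\underline\chi$, $\lambda=(1-t)/t$ and
\[
\sH=\{\varphi\in C^\infty(M,\mathbb R)\mid\omega_\varphi>0\}.
\]
For a smooth closed real $(1,1)$-form $\eta$, put $\underline\eta=n[\eta][\omega]^{n-1}/V$. The functionals $E$ and $J_\eta$ on $\sH$ vanish at $0$ and have differentials
\[
dE|_\varphi(f)=\frac1V\int_Mf\,\omega_\varphi^n,\qquad
dJ_\eta|_\varphi(f)=\frac1V\int_Mf\,(\tr_\varphi\eta-\underline\eta)\,\omega_\varphi^n .
\]
The functional $J_\eta$ is linear in $\eta$ and unchanged by adding a constant to $\varphi$. It changes by a bounded amount when $\eta$ moves in its class, since $J_{\ddb f}(\varphi)=V^{-1}\int_M f(\omega_\varphi^n-\omega^n)$. In terms of Aubin's functionals $I$ and $J=V^{-1}\int_M\varphi\,\omega^n-E$, we have (see \cite{T2})
\begin{align}\label{Jomega}
J_\omega(\varphi)=E(\varphi)-\frac1V\int_M\varphi\,\omega_\varphi^n=(I-J)(\varphi)\ge\frac1nJ(\varphi)\ge0 .
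\end{align}
If $\eta\ge0$ and $\sup_M\varphi=0$, integration along $s\mapsto s\varphi$ gives $J_\eta(\varphi)\le-\underline\eta E(\varphi)$. Also $-E(\varphi)\le J(\varphi)+C$, because $\omega$-psh functions with supremum $0$ form a compact subset of $L^1$. Hence
\begin{align}\label{upper}
J_\eta\le n\underline\eta\,J_\omega+C\qquad\text{when }\eta\ge0.
\end{align}

By the Chen--Tian formula \cite{C2,T2}, the K-energy is
\[
\sK=\Ent-J_{\Ric(\omega)},\qquad \Ent(\varphi)=\frac1V\int_M\log\frac{\omega_\varphi^n}{\omega^n}\,\omega_\varphi^n .
\]
Applying \eqref{upper} to a K\"ahler form in $[\Ric(\omega)]+b[\omega]$, we get
\begin{align}\label{Klower}
\sK\ge\Ent-BJ_\omega-C,
\end{align}
with $B$ as in \eqref{constants}. The solutions of \eqref{path} are the critical points of the twisted K-energy
\[
\sK_\lambda=\sK+\lambda J_\chi .
\]
We call it \emph{coercive} if $\sK_\lambda\ge\delta J_\omega-C$ on $\sH$ for some $\delta>0$. By \cite[Proposition 5.5]{DR}, this implies properness with respect to the distance $d_1$, which is the condition used in \cite{CC}.

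We rely on the following two known theorems.

\begin{thm}[Chen--Cheng, Berman--Berndtsson]\label{thm:CC}
Let $\chi\ge0$ be a smooth closed $(1,1)$-form and let $0<t<1$.
\begin{enumerate}
\item[(i)] If $\sK_\lambda$ is coercive, then \eqref{path} has a smooth solution \cite[Theorem 4.1]{CC}.
\item[(ii)] Every smooth solution of \eqref{path} minimizes $\sK_\lambda$. If $\chi>0$, at most one metric solves \eqref{path} \cite{BB}; see also \cite{C3,CC}.
\end{enumerate}
\end{thm}

\begin{thm}[G. Chen]\label{thm:GC}
Let $\chi$ be K\"ahler, $([\omega],[\chi])$ J-nef and $\eps>0$. For every smooth positive volume form $\mu$ with $\int_M\mu=\eps V$, there is $v\in\sH$ such that
\[
(c+\eps-\tr_v\chi)\,\omega_v^n=\mu .
\]
\end{thm}

This is \cite[Theorem 1.11]{GC}, applied with the constant $c+\eps$ and the function $f=\mu/\chi^n>0$. The hypothesis there is that, for some $\eps'>0$,
\[
\int_Z\big((c+\eps-(n-p)\eps')\,\omega^p-p\,\chi\wedge\omega^{p-1}\big)\ge0
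\]
for all subvarieties $Z$ of dimension $1\le p\le n$. By \eqref{nef} it holds with $\eps'=\eps/n$.

In view of \eqref{Klower} and Theorem \ref{thm:CC}, the existence part of Theorem \ref{thm:main} will follow from the next inequality, in which the constant $a$ can be made as large as we like. Put
\[
\theta=\frac{\tau}{8(n+1)} .
\]

\begin{thm}\label{thm:entropy}
Let $\chi\ge0$ be closed with $\int_M\chi^n>0$, and let $([\omega],[\chi])$ be J-nef. If $k\ge0$ is an integer, $0<a<e^{k\theta}\alpha$ and $\lambda>2^kna/c$, then
\[
\Ent+\lambda J_\chi\ge aJ_\omega-C\qquad\text{on }\sH.
\]
\end{thm}

We also need openness and uniqueness for degenerate $\chi$. They follow from the usual linearization \cite{C3,H}.

\begin{lem}\label{lem:open}
Let $\chi\ge0$ be closed with $\int_M\chi^n>0$, and let $\varphi$ solve \eqref{path} at some $t\in(0,1)$. Then \eqref{path} is solvable at all nearby times, and $\omega_\varphi$ is the only solution at time $t$.
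\end{lem}

\begin{proof}
The linearization $\mathcal L$ of $\psi\mapsto R_\psi-\lambda\tr_\psi\chi$ at the solution $\varphi$ is elliptic of order four and self-adjoint with respect to $\omega_\varphi^n$. It satisfies
\[
-\int_Mf\mathcal Lf\,\omega_\varphi^n=\int_M\Big(|\bar\partial\nabla^{1,0}f|_\varphi^2+\lambda|\nabla^{1,0}f|_\chi^2\Big)\omega_\varphi^n,
\]
where the gradient is taken with respect to $\omega_\varphi$; see \cite[Section 2]{H}. If $\mathcal Lf=0$, then $\nabla^{1,0}f$ is a holomorphic vector field which vanishes on the nonempty open set $\{\chi>0\}$. So $f$ is constant. Therefore $(f,r)\mapsto\mathcal Lf-r$ is an isomorphism from $\{f\in C^{4,1/2}\mid\int_M f\omega^n=0\}\times\mathbb R$ onto $C^{0,1/2}$. By the implicit function theorem and elliptic regularity, the solution persists under small smooth closed perturbations of $\lambda\chi$. This gives the first claim. Two different solutions would persist as two different solutions for the K\"ahler form $\chi+\delta\omega$ with $\delta>0$ small, contradicting Theorem \ref{thm:CC}(ii).
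\end{proof}

\section{Choose the comparison potential}\label{sec3}

In this section $\chi$ is K\"ahler and $([\omega],[\chi])$ is J-nef. For $\eps>0$, define
\begin{align*}
\sP_\eps&=\{u\in\sH\mid\tr_u\chi\le c+\eps,\ \sup\nolimits_Mu=0\},\\
Q_\eps(u)&=(c+\eps-\tr_u\chi)\,\omega_u^n,\\
\alpha_\eps&=\sup\Big\{a>0\ \Big|\ \sup_{u\in\sP_\eps}\int_Me^{-au}\omega^n<\infty\Big\}.
\end{align*}
The form $Q_\eps(u)$ always has total mass $\eps V$. By Theorem \ref{thm:GC}, every smooth positive volume form of this mass equals $Q_\eps(v)$ for some $v\in\sP_\eps$. Tian's invariant $\alpha$ is defined like $\alpha_\eps$, but with no condition on the trace. Thus $\alpha_\eps\ge\alpha$, and $\alpha_\eps$ can only increase as $\eps$ decreases.

If $u\in\sP_{\eps/2}$, a definite part of the mass of $Q_\eps(u)$ lies in the region where $u$ is not very negative. We choose a potential $v$ by moving this mass to the region where $u$ is very negative. It turns out that $v$ is more singular than $u$ by a fixed factor.

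\begin{lem}\label{lem:compare}
Let $0<\eps\le c/n$ and $\sigma=e^{-\theta}$. There is a constant $C$ such that, for every $u\in\sP_{\eps/2}$, some $v\in\sP_\eps$ satisfies
\[
u\ge\sigma v-C .
\]
\end{lem}

\begin{proof}
Fix $v_0\in\sP_\eps$. Since $\int_M|u|\chi^n$ is uniformly bounded, there is $N$, independent of $u$, such that the compact set $S=\{u\le-N\}$ satisfies $\int_S\chi^n\le\frac14\int_M\chi^n$.

We have $\tr_u\chi\le c(1+1/n)$ and $(1+1/n)^n<3$. So the arithmetic--geometric mean inequality gives $\omega_u^n\ge\frac13(n/c)^n\chi^n$. As $\tr_u\chi\le c+\eps/2$, it follows that
\[
Q_\eps(u)\ge\frac\eps2\,\omega_u^n\ge\frac\eps6\Big(\frac nc\Big)^n\chi^n,
\qquad\text{and so}\qquad
\int_{M\setminus S}Q_\eps(u)\ge\frac\tau8\,\eps V .
\]
Since $\sigma^{n+1}=e^{-\tau/8}>1-\tau/8$, we obtain
\[
\int_SQ_\eps(u)<\sigma^{n+1}\eps V .
\]
Choose a smooth function $0\le\zeta\le1$, equal to $1$ on $S$, such that $\int_M\zeta Q_\eps(u)<\sigma^{n+1}\eps V$. Then there is $r>0$ for which the positive volume form $\mu=\sigma^{-n-1}\zeta Q_\eps(u)+r\omega^n$ has mass $\eps V$. By construction,
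\begin{align}\label{onS}
\sigma^{n+1}\mu>Q_\eps(u)\quad\text{on }S .
\end{align}
Let $v\in\sP_\eps$ solve $Q_\eps(v)=\mu$, and put $w=\sigma v+(1-\sigma)v_0\le0$.

Let $x$ be a maximum point of $w-u$. At $x$ we have $\sigma\omega_v\le\omega_w\le\omega_u$, and so $\omega_u^n\ge\sigma^n\omega_v^n$. The function $A\mapsto\tr_A\chi$ is convex and decreasing on positive forms. Hence, at $x$,
\[
\tr_u\chi\le\tr_w\chi\le\sigma\tr_v\chi+(1-\sigma)(c+\eps),
\]
which says that $c+\eps-\tr_u\chi\ge\sigma(c+\eps-\tr_v\chi)>0$. Multiplying the two inequalities, we find $Q_\eps(u)\ge\sigma^{n+1}\mu$ at $x$. By \eqref{onS}, $x\notin S$. Therefore $w-u\le w(x)-u(x)<N$ on $M$, and
\[
u\ge\sigma v+(1-\sigma)\inf_Mv_0-N .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:alpha}
Let $\eps_k=2^{-k}c/n$ for $k\ge0$. There are constants $C_k$ such that every $u\in\sP_{\eps_k}$ satisfies $u\ge e^{-k\theta}v-C_k$ for some $v\in\sP_{\eps_0}$. In particular,
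\[
\alpha_\eps\ge e^{k\theta}\alpha\qquad\text{for }0<\eps\le\eps_k .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:compare} successively with $\eps=\eps_{k-1},\dots,\eps_0$. If $a<e^{k\theta}\alpha$, then the right-hand side of
\[
\int_Me^{-au}\omega^n\le e^{aC_k}\int_Me^{-ae^{-k\theta}v}\omega^n
\]
is uniformly bounded, by the definition of $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

The last section concerns only potentials in $\sP_\eps$. To pass to arbitrary potentials, we use the convexity of $J_\chi$ along geodesics, due to Chen \cite{C2,C2b}.

\begin{lem}\label{lem:min}
Let $\chi$ be K\"ahler, $\eps>0$, and let $v\in\sH$ satisfy $Q_\eps(v)=\mu>0$. Then $v$ minimizes on $\sH$ the functional
\[
G_\mu(\varphi)=J_\chi(\varphi)-\eps E(\varphi)+\frac1V\int_M\varphi\,\mu .
\]
\end{lem}

\begin{proof}
We have $dG_\mu|_\varphi(f)=V^{-1}\int_Mf(\mu-Q_\eps(\varphi))$, so $v$ is a critical point. Let $\varphi\in\sH$ and $\delta>0$. By \cite{C1}, there is a smooth path $(\psi_s)_{0\le s\le1}$ in $\sH$ from $v$ to $\varphi$ with
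\[
\big(\ddot\psi_s-|\partial\dot\psi_s|^2_{\psi_s}\big)\,\omega_{\psi_s}^n=\delta\,\omega^n .
\]
In particular $\ddot\psi_s\ge0$. Integration by parts gives
\begin{align*}
V\frac{d^2}{ds^2}G_\mu(\psi_s)&=\int_M\big(\ddot\psi_s-|\partial\dot\psi_s|_{\psi_s}^2\big)(\tr_{\psi_s}\chi-c-\eps)\,\omega_{\psi_s}^n
+\int_M|\nabla^{1,0}\dot\psi_s|^2_\chi\,\omega_{\psi_s}^n+\int_M\ddot\psi_s\,\mu\\
&\ge-(c+\eps)\delta V .
\end{align*}
The first derivative vanishes at $s=0$, so $G_\mu(\varphi)\ge G_\mu(v)-(c+\eps)\delta/2$. Let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\chi$ be K\"ahler, $([\omega],[\chi])$ J-nef, $\eps>0$ and $0<a<\alpha_\eps$. Then
\[
\Ent+\frac a\eps J_\chi\ge aJ_\omega-C\qquad\text{on }\sH.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:GC} and Lemma \ref{lem:min}, the functional $G_{\eps\omega^n}$ is bounded below. Hence
\begin{align}\label{base}
J_\chi(v)-\eps E(v)\ge-C\qquad\text{for all }v\in\sH\text{ with }v\le0 .
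\end{align}
Given $\varphi\in\sH$, take $\mu=\eps\omega_\varphi^n$ and let $v\in\sP_\eps$ solve $Q_\eps(v)=\mu$. By \eqref{Jomega}, Lemma \ref{lem:min} and \eqref{base},
\begin{align}\label{dual1}
J_\chi(\varphi)-\eps J_\omega(\varphi)=G_\mu(\varphi)\ge G_\mu(v)\ge\frac\eps V\int_Mv\,\omega_\varphi^n-C .
\end{align}
As in Tian's argument \cite{T2}, Jensen's inequality for the probability measure $\omega_\varphi^n/V$ gives
\begin{align}\label{dual2}
-\frac aV\int_Mv\,\omega_\varphi^n-\Ent(\varphi)\le\log\Big(\frac1V\int_Me^{-av}\omega^n\Big)\le C,
\end{align}
where the last step uses $v\in\sP_\eps$ and $a<\alpha_\eps$. Multiply \eqref{dual1} by $a/\eps$ and combine it with \eqref{dual2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Suppose first that $\chi$ is K\"ahler, and put $\eps=a/\lambda$. Then $\eps<\eps_k$, so $a<\alpha_\eps$ by Lemma \ref{lem:alpha}. Lemma \ref{lem:dual} gives the result.

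In general, let $\chi_\delta=\chi+\delta\omega$ with $\delta>0$. This is a K\"ahler form with $\underline{\chi_\delta}=c+n\delta$. Replacing $\chi$ by $\chi_\delta$ adds $(n-p)\delta\int_Z\omega^p$ to the integral in \eqref{nef}, so $([\omega],[\chi_\delta])$ is J-nef. The constants $c$ and $\theta$ of $\chi_\delta$ tend to those of $\chi$ as $\delta\to0$. So for small $\delta$, the strict inequalities in the hypothesis still hold for $\chi_\delta$ with $a+\lambda\delta$ in place of $a$. By the K\"ahler case,
\[
\Ent+\lambda J_\chi+\lambda\delta J_\omega=\Ent+\lambda J_{\chi_\delta}\ge(a+\lambda\delta)J_\omega-C .\qedhere
\]
\end{proof}

For the converse we use the deformation to the normal cone of a subvariety. The computation goes back to \cite{St,LS}. We include it since our classes need not be rational and our subvarieties need not be smooth.

\begin{lem}\label{lem:nec}
If $\sK_\lambda$ is bounded below for arbitrarily large $\lambda$, then $([\omega],[\chi])$ is J-nef.
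\end{lem}

\begin{proof}
Let $Z$ be irreducible of dimension $0<p<n$. Cover $M$ by finitely many balls, on which the ideal $\mathcal I_Z$ has generators $f_{i,l}$. Take smooth cut-off functions $\rho_i$, supported in these balls, with $\sum\rho_i^2=1$. Put
\[
f=\sum_{i,l}\rho_i^2|f_{i,l}|^2,\qquad\psi=\log f .
\]
By \cite[Lemma 2.1]{DP}, $\ddb\psi\ge-C\omega$. Let $\pi:Y\to M$ be a smooth modification, an isomorphism over $M\setminus Z$, with $\mathcal I_Z\cdot\mathcal O_Y=\mathcal O_Y(-D)$. Omitting pull-backs from the notation, we have $\ddb\psi=2\pi[D]+\Theta$ on $Y$, where $\Theta$ is a smooth closed form in the class $-2\pi[D]$.

For $\gamma>0$ and $s\ge0$, put $\psi_s=\gamma\log(f+e^{-s})$ and $x=f/(f+e^{-s})$. Off $Z$ we have $\partial x=x(1-x)\partial\psi$ and
\[
\dot\psi_s=-\gamma(1-x),\qquad\ddb\psi_s=\gamma\big(x\Theta+\sqrt{-1}\,\partial x\wedge\bar\partial\psi\big)\ge-C\gamma\,\omega .
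\]
So $\psi_s\in\sH$ for all $s$ if $\gamma$ is small.

Let $\eta$ be a smooth closed $(n-k,n-k)$-form on $M$, with $k\ge1$. Put $g(x)=\int_1^xk(1-y)y^{k-1}dy$, so that $g(1)=0$ and $g(0)=-1/(k+1)$. By Stokes' theorem,
\begin{align*}
\int_M\dot\psi_s\,(\ddb\psi_s)^k\wedge\eta
&=-\gamma^{k+1}\int_Y\Big((1-x)x^k\,\Theta+\sqrt{-1}\,\partial g(x)\wedge\bar\partial\psi\Big)\wedge\Theta^{k-1}\wedge\eta\\
&=-\gamma^{k+1}\int_Y\big((1-x)x^k-g(x)\big)\,\Theta^k\wedge\eta-\frac{2\pi\gamma^{k+1}}{k+1}\int_D\Theta^{k-1}\wedge\eta .
\end{align*}
As $s\to\infty$ we have $x\to1$ off $D$, so the first integral in the last line tends to $0$. For the same reason $\int_M\dot\psi_s\,\eta\to0$ when $k=0$. The integral over $D$ vanishes if $k<n-p$, because $D$ maps into $Z$. If $k=n-p$, it equals $(2\pi)^{k-1}\int_Z\eta$, because $\pi_*\big(D\cdot(-D)^{k-1}\big)=[Z]$.

With $\eta_q=q\,\chi\wedge\omega^{q-1}-c\,\omega^q$, the binomial formula gives
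\[
V\frac d{ds}J_\chi(\psi_s)=\sum_{k=0}^n\binom nk\int_M\dot\psi_s\,(\ddb\psi_s)^k\wedge\eta_{n-k}.
\]
Hence $P(\gamma)=\lim_{s\to\infty}VJ_\chi(\psi_s)/s$ exists, is a polynomial in $\gamma$, and satisfies
\begin{align}\label{slope}
P(\gamma)=\binom np\frac{(2\pi)^{n-p}}{n-p+1}\,\gamma^{n-p+1}\int_Z\big(c\,\omega^p-p\,\chi\wedge\omega^{p-1}\big)+O(\gamma^{n-p+2}).
\end{align}
On the other hand, $|\psi_s|\le C(1+s)$ and $\omega_{\psi_s}\le Ce^{2s}\omega$. Thus $\sK(\psi_s)\le C(1+s)$, with $C$ independent of $s$ and $\lambda$. If $\sK_\lambda$ is bounded below, then $\lambda P(\gamma)\ge-CV$. Letting $\lambda\to\infty$, we get $P(\gamma)\ge0$ for all small $\gamma>0$. Now \eqref{nef} follows from \eqref{slope}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{explicit}]
Clearly (a) implies (b). By Theorem \ref{thm:CC}(ii) and Lemma \ref{lem:nec}, (b) implies (c).

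Assume (c), and let $k\ge0$ be the least integer with $e^{k\theta}\alpha>B$. If $\lambda>2^knB/c$, we can choose $a>B$ with $a<e^{k\theta}\alpha$ and $\lambda>2^kna/c$. By \eqref{Klower} and Theorem \ref{thm:entropy},
\begin{align}\label{coercive}
\sK_\lambda\ge(a-B)J_\omega-C .
\end{align}
So \eqref{path} has a solution by Theorem \ref{thm:CC}(i), and it is unique by Lemma \ref{lem:open}. This proves (a). We have $2^k\le2\max\{1,B/\alpha\}^{(\log2)/\theta}$ and $8\log2<6$, which gives \eqref{explicit}.

Finally, let $\lambda_*\ge0$ be the infimum of the $\lambda>0$ for which $\sK_\lambda$ is bounded below. It depends only on $[\omega]$ and $[\chi]$. If $\lambda>\lambda_*$, then by \eqref{coercive}, $\sK_\lambda$ is a convex combination, with positive weights, of a coercive functional and a functional bounded below. So it is coercive and \eqref{path} is solvable. Conversely, if \eqref{path} is solvable for some $\lambda>0$, then it is solvable for a smaller value by Lemma \ref{lem:open}, and $\lambda>\lambda_*$ by Theorem \ref{thm:CC}(ii). The set of solvable times is therefore $(0,T)$ with $T=1/(1+\lambda_*)$.
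\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:whole}]
Suppose \eqref{path} is solvable for all $t\in(0,1)$. Then the pair is J-nef, and $\sK_\lambda$ is bounded below for all $\lambda>0$. By \eqref{upper}, so is $\sK+\lambda ncJ_\omega$.

Conversely, if the pair is J-nef, then $\sK_\Lambda\ge\delta J_\omega-C$ for some $\Lambda,\delta>0$. For $0<s<1$,
\[
\sK_{s\Lambda}=(1-s)\sK+s\sK_\Lambda\ge(1-s)\sK+s\delta J_\omega-C,
\]
which is bounded below by hypothesis. Hence $\lambda_*=0$ and $T=1$. The last statement follows because a cscK metric minimizes $\sK$ \cite{BB}.
\end{proof}

\begin{remark}
Let $M$ be the blow-up of $\mathbb P^2$ at a point, with line class $L$ and exceptional curve $D$. Let $[\omega]=L-xD$ and $[\chi]=L-yD$, with $0<x<1$ and $0\le y<1$. Then $c=2(1-xy)/(1-x^2)$. The cone of curves is spanned by $D$ and $L-D$, and
\[
(c[\omega]-[\chi])\cdot D=\frac{2x-y(1+x^2)}{1-x^2},\qquad(c[\omega]-[\chi])\cdot(L-D)=\frac{(1-x)(1+y)}{1+x}>0 .
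\]
So, for any semipositive representative $\chi$, the path starts if and only if $y\le2x/(1+x^2)$. When equality holds, \eqref{path} has a smooth solution for every small $t>0$ but none at $t=0$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} fails without the hypothesis $\int_M\chi^n>0$. Let $X$ be the surface of the previous remark and let $\omega_X\in c_1(X)$ be K\"ahler. On $M=\mathbb P^1\times X$, take $\chi=\omega_{\mathbb P^1}$ and $\omega=\omega_{\mathbb P^1}+\omega_X$. Then $\tr_\omega\chi=1$, so \eqref{nef} holds. On potentials pulled back from $X$, the functional $J_\chi$ vanishes and $\sK_\lambda$ is the K-energy of $X$. This is unbounded below, since the Futaki invariant of $X$ is nonzero. By Theorem \ref{thm:CC}(ii), \eqref{path} has no solution for any $t\in(0,1)$.
\end{remark}

\section{Proof of Theorem \ref{thm:limit}}\label{sec5}

In this section $\chi$ is K\"ahler and $([\omega],[\chi])$ is J-nef. We set $\tr_A\chi=+\infty$ when $A\ge0$ is degenerate. Let $\mathcal S$ be the set of $\omega$-psh functions $u$ with $\sup_Mu=0$ and $\tr_{A_u}\chi\le c$ almost everywhere. We will show that every limit of the $\varphi_t$ lies in $\mathcal S$, and that $\mathcal S$ has only one element.

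\begin{lem}\label{lem:test}
For every real function $h\in C^\infty(M)$,
\[
\limsup_{t\to0^+}\int_Mh^2(\tr_{\varphi_t}\chi-c)\,\omega^n\le0 .
\]
\end{lem}

\begin{proof}
Write $\varphi=\varphi_t$ and $\omega_\varphi^n=e^F\omega^n$. Equation \eqref{path} reads
\[
\lambda(\tr_\varphi\chi-c)=-\Delta_\varphi F+\tr_\varphi\Ric(\omega)-\underline R .
\]
We multiply by $h^2\omega^n=h^2e^{-F}\omega_\varphi^n$ and integrate. Integration by parts with respect to $\omega_\varphi$ gives
\[
-\int_Mh^2e^{-F}\Delta_\varphi F\,\omega_\varphi^n=\int_M\big(2h\operatorname{Re}\langle\partial h,\partial F\rangle_\varphi-h^2|\partial F|_\varphi^2\big)\omega^n\le\int_M|\partial h|_\varphi^2\,\omega^n .
\]
Since $\chi>0$, both $|\partial h|^2_\varphi$ and $h^2\tr_\varphi\Ric(\omega)$ are at most $C_h\tr_\varphi\chi$, with $C_h$ independent of $t$. Hence
\[
\lambda\int_Mh^2(\tr_\varphi\chi-c)\,\omega^n\le C_h\int_M(1+\tr_\varphi\chi)\,\omega^n .
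\]
The case $h=1$ shows that the right-hand side stays bounded as $\lambda\to\infty$. Dividing by $\lambda$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:lsc}
Let $u_j\in\sH$ have supremum $0$ and converge in $L^1$ to an $\omega$-psh function $u$. Suppose that $\limsup_j\int_Mh^2(\tr_{u_j}\chi-c)\,\omega^n\le0$ for every smooth $h$. Then $u\in\mathcal S$. If $u$ satisfies \eqref{weak}, then $\omega_{u_j}\to A_u$ in measure.
\end{lem}

\begin{proof}
We have $\sup_Mu=0$ by Hartogs' lemma. For a continuous positive $(1,1)$-form $\beta$, let
\[
\ell_\beta(A)=2\tr_\beta\chi-\langle\chi,A\rangle_\beta .
\]
At each point, this is the affine function tangent at $\beta$ to the strictly convex function $A\mapsto\tr_A\chi$. Hence $\tr_A\chi=\sup_\beta\ell_\beta(A)$, for degenerate $A$ as well. Since $\omega_{u_j}\to\omega_u$ weakly, the hypothesis shows that the measure $(\ell_\beta(\omega_u)-c)\,\omega^n$ is nonpositive. Its absolutely continuous part gives $\ell_\beta(A_u)\le c$ almost everywhere. Letting $\beta$ run through a countable dense family, we get $u\in\mathcal S$.

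Assume \eqref{weak}. By Lusin's theorem, there are compact sets $K$, with complement of arbitrarily small volume, on which $A_u$ is continuous and satisfies \eqref{weak}, and which carry no mass of the singular part of $\omega_u$. Extend $A_u|_K$ to a continuous positive form $\beta$ on $M$, and put $d_j=\tr_{u_j}\chi-\ell_\beta(\omega_{u_j})\ge0$. For smooth $0\le h\le1$ with $h=1$ on $K$,
\[
\limsup_j\int_Kd_j\,\omega^n\le\int_Mh^2\big(c-\ell_\beta(\omega_u)\big)\,\omega^n .
\]
As $h$ decreases to the indicator function of $K$, the right-hand side tends to $\int_K(c-\tr_{A_u}\chi)\,\omega^n=0$. By strict convexity, for each $\delta>0$, $d_j$ has a positive lower bound, independent of $j$, at the points where $|\omega_{u_j}-\beta|_\omega\ge\delta$. Thus $\omega_{u_j}\to A_u$ in measure on $K$, and hence on $M$.
\end{proof}

The next lemma is known; see \cite{Mu} and, in this formulation, \cite{L}. We give a short proof along the same lines.

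\begin{lem}\label{lem:unique}
The set $\mathcal S$ has at most one element, and any element satisfies \eqref{weak}.
\end{lem}

\begin{proof}
We begin with two observations. Both use local mollification of psh potentials, under which the potentials, their gradients and their complex Hessians converge almost everywhere, the last to the absolutely continuous part.

First, let $u_1,u_2$ be $\omega$-psh, and put $w=\log(e^{u_1}+e^{u_2})$ and $s=e^{u_1-w}$. Then $w$ is $\omega$-psh, and almost everywhere
\begin{align}\label{logsum}
A_w\ge sA_{u_1}+(1-s)A_{u_2}+s(1-s)\sqrt{-1}\,\partial(u_1-u_2)\wedge\bar\partial(u_1-u_2).
\end{align}
Indeed, this is an identity for smooth potentials, and the general case follows by mollification and Fatou's lemma.

Second, let $w$ be a bounded $\omega$-psh function with $\tr_{A_w}\chi\le c+\eps$ almost everywhere. Then
\begin{align}\label{mass}
\int_M(c+\eps-\tr_{A_w}\chi)\,A_w^n\le\eps V .
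\end{align}
To see this, fix $\delta>0$ and let $A^r$ be the mollification of $\omega_w$ at scale $r$ in a chart. By Jensen's inequality and the continuity of $\chi$, we have $\tr_{A^r}\chi\le c+\eps+\delta$ on a given compact subset when $r$ is small. The nonnegative measures $(c+\eps+\delta-\tr_{A^r}\chi)(A^r)^n$ converge weakly to $(c+\eps+\delta)\,\omega_w^n-n\chi\wedge\omega_w^{n-1}$ by Bedford--Taylor \cite{BT}. By Fatou's lemma, this limit dominates $(c+\eps-\tr_{A_w}\chi)A_w^n$. Its total mass on $M$ is $(\eps+\delta)V$, and \eqref{mass} follows.

Now let $u\in\mathcal S$ and $v\in\sP_\eps$. The function $w_j=\log(e^u+e^{v-j})$ is bounded. By \eqref{logsum}, $A_{w_j}\ge A_j:=s_jA_u+(1-s_j)\omega_v$, where $s_j\to1$ almost everywhere. By convexity, $\tr_{A_j}\chi\le c+\eps$. So \eqref{mass} gives $\int_M(c+\eps-\tr_{A_j}\chi)A_j^n\le\eps V$, and Fatou's lemma gives $\int_M(c-\tr_{A_u}\chi)A_u^n\le\eps V$. Since $\eps$ is arbitrary and $A_u>0$ almost everywhere, $u$ satisfies \eqref{weak}.

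Finally, let $u_1,u_2\in\mathcal S$ and $w=\log(e^{u_1}+e^{u_2})$. By \eqref{logsum} and convexity, $\tr_{A_w}\chi\le c$ almost everywhere, with strict inequality where $\partial(u_1-u_2)\ne0$. But $w-\sup_Mw$ lies in $\mathcal S$, so it satisfies \eqref{weak}. Hence $u_1-u_2\in W^{1,1}(M)$ has zero gradient, and $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The family $\varphi_t$ is relatively compact in $L^1$. By Lemmas \ref{lem:test} and \ref{lem:lsc}, every limit as $t\to0^+$ lies in $\mathcal S$. By Lemma \ref{lem:unique}, $\mathcal S=\{u\}$ and $u$ satisfies \eqref{weak}. So $\varphi_t\to u$ in $L^1$, and $\omega_{\varphi_t}\to A_u$ in measure by Lemma \ref{lem:lsc}.

Choose $u_j\in\sP_{\eps_j}$. By Lemma \ref{lem:lsc}, these also converge to $u$. Fix $k$, apply Lemma \ref{lem:alpha} to $u_j$ for $j\ge k$, and pass to a subsequence. We obtain an $\omega$-psh function $v$ with $u\ge e^{-k\theta}v-C_k$. The Lelong numbers of $\omega$-psh functions are uniformly bounded, so letting $k\to\infty$ shows that those of $u$ vanish. By the monotonicity of non-pluripolar masses \cite{WN},
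\[
\int_M\langle\omega_u^n\rangle\ge\int_M\big\langle\big((1-e^{-k\theta})\omega+e^{-k\theta}\omega_v\big)^n\big\rangle\ge(1-e^{-k\theta})^nV .
\]
Letting $k\to\infty$, we see that $u$ has full mass.
\end{proof}

\begin{remark}
Murakami's weak solution satisfies \eqref{weak} (see \cite[Section 2]{L}), so it is our function $u$. By \cite{FM}, it is smooth off a proper analytic subset. Hence $\int_MA_u^n=V$, and Scheff\'e's lemma shows that the volume forms $\omega_{\varphi_t}^n$ converge to $A_u^n$ in $L^1$. We have not proved that $\varphi_t$ converges smoothly off this analytic subset.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor. \emph{A new capacity for plurisubharmonic functions.} Acta Math. 149 (1982), 1--40.

\bibitem{BB} R. Berman and B. Berndtsson. \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics.} J. Amer. Math. Soc. 30 (2017), 1165--1196.

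\bibitem{Ca} E. Calabi. \emph{Extremal K\"ahler metrics.} Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), 259--290.

\bibitem{GC} G. Chen. \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation.} Invent. Math. 225 (2021), 529--602. Theorem numbers refer to arXiv:1905.10222.

\bibitem{C1} X. X. Chen. \emph{The space of K\"ahler metrics.} J. Differential Geom. 56 (2000), 189--234.

\bibitem{C2} X. X. Chen. \emph{On the lower bound of the Mabuchi energy and its application.} Int. Math. Res. Not. 2000, no. 12, 607--623.

\bibitem{C2b} X. X. Chen. \emph{A new parabolic flow in K\"ahler manifolds.} Comm. Anal. Geom. 12 (2004), 837--852.

\bibitem{C3} X. X. Chen. \emph{On the existence of constant scalar curvature K\"ahler metric: a new perspective.} Ann. Math. Qu\'e. 42 (2018), 169--189. arXiv:1506.06423.

\bibitem{CC} X. X. Chen and J. Cheng. \emph{On the constant scalar curvature K\"ahler metrics (II): existence results.} J. Amer. Math. Soc. 34 (2021), 937--1009. arXiv:1801.00656.

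\bibitem{DDL} T. Darvas, E. Di Nezza and C. H. Lu. \emph{The metric geometry of singularity types.} J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem{DR} T. Darvas and Y. A. Rubinstein. \emph{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics.} J. Amer. Math. Soc. 30 (2017), 347--387.

\bibitem{DaP} V. Datar and V. P. Pingali. \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds.} Geom. Funct. Anal. 31 (2021), 767--814.

\bibitem{DP} J.-P. Demailly and M. P\u aun. \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold.} Ann. of Math. 159 (2004), 1247--1274.

\bibitem{Do} S. K. Donaldson. \emph{Moment maps and diffeomorphisms.} Asian J. Math. 3 (1999), 1--15.

\bibitem{FM} H. Fang and B. Ma. \emph{The J-null locus and local regularity of weak solutions of the semistable J-equation.} arXiv:2609.26340.

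\bibitem{Fi} J. Fine. \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces.} J. Differential Geom. 68 (2004), 397--432.

\bibitem{GPT} B. Guo, D. H. Phong and F. Tong. \emph{On $L^\infty$ estimates for complex Monge--Amp\`ere equations.} Ann. of Math. 198 (2023), 393--418.

\bibitem{H} Y. Hashimoto. \emph{Existence of twisted constant scalar curvature K\"ahler metrics with a large twist.} Math. Z. 292 (2019), 791--803. arXiv:1508.00513.

\bibitem{LS} M. Lejmi and G. Sz\'ekelyhidi. \emph{The J-flow and stability.} Adv. Math. 274 (2015), 404--431.

\bibitem{L} J. Liu. \emph{The J-equation at the birational minimal slope.} arXiv:2609.28411.

\bibitem{Mu} R. Murakami. \emph{Weak solutions of the generalized Monge--Amp\`ere equation and the supercritical deformed Hermitian--Yang--Mills equation: boundary cases.} arXiv:2605.29258.

\bibitem{SD} Z. Sj\"ostr\"om Dyrefelt. \emph{Optimal lower bounds for Donaldson's J-functional.} arXiv:1907.01486.

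\bibitem{So} J. Song. \emph{Nakai--Moishezon criterions for complex Hessian equations.} arXiv:2012.07956.

\bibitem{SW} J. Song and B. Weinkove. \emph{On the convergence and singularities of the J-flow with applications to the Mabuchi energy.} Comm. Pure Appl. Math. 61 (2008), 210--229.

\bibitem{St} J. Stoppa. \emph{Twisted constant scalar curvature K\"ahler metrics and K\"ahler slope stability.} J. Differential Geom. 83 (2009), 663--691.

\bibitem{T1} G. Tian. \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$.} Invent. Math. 89 (1987), 225--246.

\bibitem{T2} G. Tian. \emph{Canonical metrics in K\"ahler geometry.} Birkh\"auser, 2000.

\bibitem{To} T. D. T\^o. \emph{Degenerate J-flow on compact K\"ahler manifolds.} arXiv:2201.09380.

\bibitem{WN} D. Witt Nystr\"om. \emph{Monotonicity of non-pluripolar Monge--Amp\`ere masses.} Indiana Univ. Math. J. 68 (2019), 579--591.

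\bibitem{Z} Y. Zeng. \emph{Deformations from a given K\"ahler metric to a twisted cscK metric.} arXiv:1507.06287.

\end{thebibliography}
\end{document}
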